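\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}

\title{\boldmath Non-Conformal and Thermal Behavior of Holographic Entanglement Measures at All Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the holographic entanglement entropy (HEE), mutual information (HMI) and entanglement of purification (EoP) of strips in the Andreev--Zakharov model, without assuming that the non-conformal scale $\Lambda_c$ or the temperature $T$ is small. We obtain series that converge for every width, and we prove inequalities in place of the known perturbative sign rules. For all widths and separations with a connected entanglement wedge, the EoP increases with $\Lambda_c$ if $T\leq\sqrt{2/3}\,T_c$ or $T\geq\sqrt{3/2}\,T_c$, and the HMI decreases with $T$ if $T\geq\sqrt{3/2}\,T_c$. Both statements fail near the transition temperature $T_c$. For $T\leq T_c$, heating increases the HMI of wide strips, and the effect of $\Lambda_c$ on the HMI changes sign exactly once before the wedge disconnects. The EoP of two half-spaces has a peak at $T_c$, with a square-root singularity that we compute exactly.}

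\begin{document}
\maketitle
\flushbottom

\section{Introduction}
The gauge/gravity duality \cite{Maldacena} translates questions about correlations in strongly coupled theories into problems of classical geometry. In a QCD-like theory these correlations depend on two scales, the temperature and the scale that breaks conformal symmetry. A basic question is whether each of them strengthens or weakens the correlations.

The holographic entanglement entropy (HEE) is the area of the Ryu--Takayanagi (RT) surface \cite{RT}. For a strip in the AdS black hole it was expanded at low and high temperature in \cite{FK} and summed in closed form in \cite{EM}. Analytic results at all widths are also available in an expansion in the inverse number of dimensions \cite{JJ}.

The holographic mutual information (HMI) measures the total correlation between two regions. For two strips in the AdS black hole, expansions and numerical results show that it falls as the temperature rises \cite{FKK}. Thermal monotonicity is not automatic, however. The closely related entanglement density is non-monotonic in seven or more boundary dimensions \cite{EM,GOR}.

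The entanglement of purification (EoP) \cite{Terhal} is conjectured to be dual to the entanglement wedge cross-section \cite{TU,Nguyen}. Its thermal expansions were found in \cite{BMV}. In non-conformal and confining backgrounds the HMI and EoP have mostly been studied numerically, and they need not be monotonic, see for example \cite{JP,ARA,JM,Asadi,YYWL}.

The work closest to ours is that of Ali-Akbari, Asadi and Amrahi \cite{AAA}. They computed the three measures in the modified AdS$_5$ (MAdS) and modified black hole (MBH) backgrounds of Andreev and Zakharov \cite{AZ1,AZ2}, which have a scale $\Lambda_c$ and a transition temperature $T_c$. From the leading terms of several expansions they concluded that non-conformality lowers the finite part of the HEE and raises the HMI and EoP. They also concluded that temperature raises the HEE, lowers the HMI and has no definite effect on the EoP. Their expansions do not reach the HEE or HMI of strips wider than $1/\Lambda_c$, nor the crossovers between the limits.

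In this paper we treat the same model at all scales. Let $l$ be the width of the strips and $l'$ their separation, and define
\begin{align}
T_-=\sqrt{2/3}\;T_c\simeq0.82\,T_c,\qquad T_+=\sqrt{3/2}\;T_c\simeq1.22\,T_c .
\end{align}
Our main result is that, for \emph{every} $l$ and $l'$ with a connected entanglement wedge, the EoP $E_p$ and the HMI $I$ obey
\begin{align}\label{main}
\frac{\partial E_p}{\partial\Lambda_c}>0\quad\text{if }T\leq T_-\text{ or }T\geq T_+,\qquad\qquad
\frac{\partial I}{\partial T}<0\quad\text{if }T\geq T_+ .
\end{align}
We also prove that restrictions of this kind are necessary. The first inequality is violated in a neighborhood of $T_c$, and the second at every $0<T\leq T_c$. Furthermore, for $T\leq T_c$ non-conformality always shortens the range of the HMI, and the EoP of two half-spaces has a cusp-shaped peak at $T_c$. To our knowledge these results are new. For the second inequality in eq.\eqref{main} we know of no earlier proof valid at all $l$ and $l'$, even at $\Lambda_c=0$.

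Section \ref{sec2} introduces the backgrounds and the positivity property on which the arguments rest. Sections \ref{sec3}, \ref{sec4} and \ref{sec5} deal with the HEE, HMI and EoP, and section \ref{sec6} collects the results. The longer calculations for the three measures are given in appendices \ref{appA}, \ref{appB} and \ref{appC}.

\section{Backgrounds}\label{sec2}
With unit AdS radius and the boundary at $z=0$, the MBH background is \cite{AZ2}
\begin{align}\label{metric}
ds^2=\frac{e^{\lambda z^2}}{z^2}\left(-fdt^2+d\vec x^{\,2}+\frac{dz^2}{f}\right),\qquad f=1-\tau z^4,\qquad \lambda=\frac{\Lambda_c^2}{2},\qquad\tau=(\pi T)^4 .
\end{align}
The MAdS background is the case $\tau=0$. We assume that $\lambda$ and $\tau$ do not both vanish. Consider a static surface extended over a length $L$ in two boundary directions. Its area is $L^2$ times the length of its profile in the metric
\begin{align}\label{2d}
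w^2(dx^2+dy^2),\qquad w=z^{-3}e^{3\lambda z^2/2},\qquad dy=dz/\sqrt f .
\end{align}
The function $w$ has its minimum at the wall $z_c=\lambda^{-1/2}$. The horizon $z_H=\tau^{-1/4}$ meets the wall at $T_c=\Lambda_c/(\sqrt2\pi)$. We put $z_m=\min(z_c,z_H)$, and for $z<z_m$ we use the variables
\begin{align}\label{vars}
Z=z^2,\qquad q=\lambda Z,\qquad s=\tau Z^2=(T/T_c)^4q^2,\qquad c=\sqrt{1-s}.
\end{align}
Thus $q=1$ is the wall and $s=1$ is the horizon.

As in bulk reconstruction \cite{Bilson}, it is useful to take the area factor as the radial coordinate. We define
\begin{align}\label{uHY}
u=w^{-1/3}=ze^{-q/2},\qquad H(u)=\frac{dy}{du},\qquad Y(u)=uH=\frac{z}{(1-q)\sqrt{1-s}},
\end{align}
for $0<u<u_m=u(z_m)$. The logarithmic slope of $Y$ is
\begin{align}\label{D}
D=\frac{d\log Y}{d\log Z}=\frac12+a+b,\qquad a=\frac{q}{1-q},\qquad b=\frac{s}{1-s}.
\end{align}
Lagrange inversion gives (see appendix \ref{appA})
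\begin{align}\label{Hseries}
H(u)=\sum_{j=0}^\infty h_ju^{2j},\qquad
h_j=\sum_{n+2m=j}\frac{\Gamma(m+\frac12)}{\sqrt\pi\,m!\,n!}\left(j+\frac12\right)^n\lambda^n\tau^m .
\end{align}
This series converges for all $u<u_m$, and none of its coefficients is negative.

We use this positivity in the following form. Let $K(u)$ be a power series with non-negative coefficients and $K(0)>0$, for example $H$ or $Y'=dY/du$. For functions of $v\in(0,1)$ define
\begin{align}\label{avg}
\langle\phi\rangle_{K,u}=\frac{\int\phi\,K(uv)\,d\mu}{\int K(uv)\,d\mu},\qquad d\mu=\frac{2v^3dv}{\sqrt{1-v^6}} .
\end{align}
\begin{itemize}
\item[(P1)] For fixed $v<1$, the ratio $K(uv)/K(u)$ is non-increasing in $u$.
\item[(P2)] If $\phi(u,v)$ is strictly increasing in $u$ and non-decreasing in $v$, then $\langle\phi(u,\cdot)\rangle_{K,u}$ is strictly increasing in $u$.
\end{itemize}
Indeed, the derivative of $uK'/K$ with respect to $\log u$ is a variance. Hence $uK'/K$ is non-decreasing, which gives (P1). By (P1), passing from $u$ to $\tilde u>u$ multiplies the weight in eq.\eqref{avg} by a non-decreasing function of $v$, namely $K(\tilde uv)/K(uv)$. Two non-decreasing functions have non-negative covariance (Chebyshev's inequality), so this reweighting cannot lower the average of $\phi$. This proves (P2). It is the monotone likelihood ratio argument of statistics \cite{KR}.

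\section{Entanglement entropy}\label{sec3}
The HEE of a region is the minimal area of a bulk surface homologous to it, divided by $4G_N^{(5)}$. We apply this prescription directly to the metric \eqref{metric}, as in \cite{AAA}. The numerical study \cite{LA} also considered sheets that end at $z_c$. The geometry does not close off there, so we do not admit them. All three measures will be given in units of $L^2/4G_N^{(5)}$.

\subsection{HEE at all energies and temperatures}
Let the RT-surface of a strip of width $l$ turn at $z_*$. From now on $u$ denotes $u(z_*)$ when it labels a surface, and $p=w(z_*)=u^{-3}$. The conserved quantity of the geodesic problem \eqref{2d} gives
\begin{align}\label{lW}
l=2\int_0^{z_*}\frac{p\,dy}{\sqrt{w^2-p^2}},\qquad S=pl+W(p),\qquad W(p)=2\int_\epsilon^{z_*}\sqrt{w^2-p^2}\,dy ,
\end{align}
where the limits refer to $z$ and $\epsilon\to0$ is the cutoff. Since $dW/dp=-l$, we have
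\begin{align}\label{first}
\frac{\partial S}{\partial l}=p,\qquad \partial_\alpha S\big|_l=\partial_\alpha W\big|_p\qquad(\alpha=\lambda,\tau).
\end{align}
The first relation is well known, see for example \cite{MS}. We define the finite part as in \cite{AAA}, by $S=\epsilon^{-2}-\frac32\Lambda_c^2\log(\Lambda_c\epsilon)+S_{finite}$. Inserting eq.\eqref{Hseries} gives
\begin{align}
l&=u\int H(uv)\,d\mu=\sum_{j=0}^\infty\beta_jh_ju^{2j+1},\qquad\beta_j=\frac{\sqrt\pi\,\Gamma\big(\frac{j+2}{3}\big)}{3\,\Gamma\big(\frac{2j+7}{6}\big)},\label{lseries}\\
S_{finite}&=\lambda(1+\log2)+3\lambda\log(\Lambda_cu)+\sum_{j\neq1}\frac{2j+1}{2j-2}\,\beta_jh_ju^{2j-2},\label{Sseries}
\end{align}
with $\beta_0\simeq0.8624$, $\beta_1=2/3$ and $\beta_2\simeq0.5609$. We show in appendix \ref{appA} that $l(u)$ increases from $0$ to $\infty$ on $(0,u_m)$ and that these surfaces are global minima. \textit{Eqs.\eqref{lseries} and \eqref{Sseries} therefore give the HEE for all $l$, $\Lambda_c$ and $T$.} Two limits are of interest:
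\begin{itemize}
\item High energy and low temperature: Eliminating $u$, we find
\begin{align}\label{UV}
S_{finite}={}&-\frac{\beta_0^3}{2l^2}+\frac{\Lambda_c^2}{2}\left(\log2+3\log\frac{l\Lambda_c}{\beta_0}\right)\nonumber\\
&+\frac{3l^2}{8\beta_0^2}\left[2\beta_2(\pi T)^4+\left(\frac{25\beta_2}{8}-\frac1{\beta_0}\right)\Lambda_c^4\right]+O(l^4).
\end{align}
This reproduces the coefficients $\kappa_1$, $\kappa_2$ and $\bar\kappa_1$ of \cite{AAA}. The coefficient of $l^2\Lambda_c^4$ is $0.30$, where \cite{AAA} has $0.93$.
\item Wide strips: As $l\to\infty$,
\begin{align}\label{IR}
S=p_ml+W(p_m)+o(1),\qquad p_m=w(z_m)=\begin{cases}(e\Lambda_c^2/2)^{3/2},&T\leq T_c,\\ (\pi T)^3e^{3T_c^2/2T^2},&T\geq T_c.\end{cases}
\end{align}
Below $T_c$ the linear term comes from the minimum of $w$, as for confining Wilson loops \cite{KSS}. It is independent of the temperature there.
\end{itemize}

\subsection{Non-conformal and thermal effects}
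Differentiating eq.\eqref{lseries} at fixed $l$ gives
\begin{align}\label{g}
\partial_\alpha\log p\big|_l=3\,\frac{\int\partial_\alpha H(uv)\,d\mu}{\int Y'(uv)\,d\mu}>0\qquad(\alpha=\lambda,\tau).
\end{align}
By eq.\eqref{first}, $\partial_\lambda S_{finite}$ is then strictly increasing in $l$. It tends to $-\infty$ as $l\to0$ by eq.\eqref{UV}. It tends to $+\infty$ as $l\to\infty$, because $\partial_\lambda S=3\int z^2w^2(w^2-p^2)^{-1/2}dy$ diverges near $z_m$ together with the integral for $l$. \textit{Hence there is exactly one width below which $\Lambda_c$ lowers $S_{finite}$ and above which it raises $S_{finite}$.} This width depends on the subtraction scheme, whereas eq.\eqref{g} does not.

The thermal response is
\begin{align}\label{sigma}
\sigma(l)\equiv\partial_\tau S\big|_l=\int_0^{z_*}z^4\sqrt{w^2-p^2}\,f^{-3/2}dz .
\end{align}
It is positive and strictly increasing in $l$, so \textit{heating raises the HEE at all scales.}

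\section{Mutual information}\label{sec4}
Take two strips of width $l$ at separation $l'$. Subscripts $1$ and $2$ will refer to the turning points of the surfaces of width $l'$ and $2l+l'$. The HMI is $I=\max(J,0)$, where
\begin{align}\label{J}
J=2S(l)-S(l')-S(2l+l')=\int_{l'}^{l}p(\ell)\,d\ell-\int_l^{2l+l'}p(\ell)\,d\ell .
\end{align}
We have $\partial_{l'}J=-p_1-p_2<0$. Also $J\to+\infty$ as $l'\to0$, and $J<0$ at $l'=l$. Thus $J$ has a single zero $x_d<l$, and the wedge is connected for $l'<x_d$. Since $p$ decreases with the width, $\partial_lJ>0$. A connected wedge therefore stays connected when the strips are widened.

\subsection{Non-conformal effect on the HMI}
Suppose that $g(\ell)$ is strictly increasing. For $l'<l$, comparing $g(\ell)$ with $g(l)$ in both integrals gives
\begin{align}\label{compare}
\int_{l'}^lgP\,d\ell-\int_l^{2l+l'}gP\,d\ell<g(l)\left[\int_{l'}^lP\,d\ell-\int_l^{2l+l'}P\,d\ell\right]
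\end{align}
for any positive $P$. First choose $P=\ell^{-3}$ and $g=\ell^3p=(\ell/u)^3$, which is increasing by eq.\eqref{lseries}. The bracket vanishes at the conformal critical separation $(\sqrt3-1)l$, and so
\begin{align}\label{xd}
x_d<(\sqrt3-1)\,l\qquad\text{for all }l,\ \Lambda_c,\ T.
\end{align}

Next choose $P=p$ and $g=\partial_\lambda\log p$. By eq.\eqref{g}, $g=3\langle\eta(uv)\rangle_{Y',u}$ with $\eta=\partial_\lambda H/Y'$. From $u^2=Ze^{-q}$ we have $\partial_\lambda\log Z|_u=Z/(1-q)$ and $d\log Z/d\log u=2/(1-q)$. Eq.\eqref{uHY} then gives
\begin{align}
\frac{\partial_\lambda H}{H}=\frac{Z(1+D)}{1-q},\qquad\frac{Y'}{H}=\frac{2D}{1-q},\qquad\eta=\frac Z2\left(1+\frac1D\right).
\end{align}
Using $dD/d\log Z=a(1+a)+2b(1+b)$, we obtain
\begin{align}
\frac{d\eta}{dZ}=\frac{\frac34+a+b(2a-b)}{2D^2}.
\end{align}
For $T\leq T_c$ we have $s\leq q$, so $b\leq a$ and $\eta$ is strictly increasing. By (P2), so is $g$. Eq.\eqref{compare} now reads $\partial_\lambda J<g(l)J$, which shows that $\partial_\lambda J<0$ at $l'=x_d$.

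On the other hand, $\partial_\lambda J\to+\infty$ as $l'\to0$ by eq.\eqref{UV}, and $\partial_{l'}\partial_\lambda J<0$ by eq.\eqref{g}. These two facts hold at any temperature. We conclude that \textit{for $T\leq T_c$ and every $l$ there is a unique $x_\Lambda\in(0,x_d)$ such that}
\begin{align}\label{IL}
\frac{\partial I}{\partial\Lambda_c}>0\ \ (l'<x_\Lambda),\qquad\frac{\partial I}{\partial\Lambda_c}<0\ \ (x_\Lambda<l'<x_d),\qquad\text{and}\qquad\frac{\partial x_d}{\partial\Lambda_c}<0 .
\end{align}
The enhancement found in \cite{AAA} for $l'\ll l$ thus never extends over the whole connected phase when $T\leq T_c$. For $l\Lambda_c\to0$, eq.\eqref{UV} gives $x_\Lambda/l\to\sqrt2-1$ and $x_d/l\to\sqrt3-1$.

\subsection{Thermal effect on the HMI}
The thermal response is
\begin{align}\label{Jtau}
\partial_\tau J=2\sigma(l)-\sigma(l')-\sigma(2l+l') .
\end{align}

\subsubsection{High temperature or high energy}
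Integrating eq.\eqref{sigma} by parts gives
\begin{align}\label{G}
\sigma=3\int v^2G(uv)\,d\mu,\qquad G(u)=\int_0^z\frac{wz^4dz}{2f^{3/2}}=\frac14\int_0^Z\frac{e^{3\lambda Z'/2}\,dZ'}{(1-\tau Z'^2)^{3/2}} .
\end{align}
Dividing by eq.\eqref{lseries}, we find
\begin{align}
\frac{\sigma(l)}{l}=3\left\langle v^3\,\frac{G(uv)}{Y(uv)}\right\rangle_{H,u}.
\end{align}
We prove in appendix \ref{appB} that $G/Y$ is strictly increasing wherever $q\leq\frac13$ or $q\leq\frac23\sqrt s$. The second condition holds everywhere if $T\geq T_+$. The first holds along the whole surface of width $2l$ if $l\Lambda_c\leq\frac38$. Indeed, a surface that turns at $q=\frac13$ has width at least $\beta_0u+\lambda u^3>0.76/\Lambda_c$.

In either case (P2) gives $\sigma(2l)>2\sigma(l)$. Since $\sigma$ is positive and increasing, eq.\eqref{Jtau} is negative. \textit{For every connected configuration at $T>0$,}
\begin{align}\label{IT}
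\frac{\partial I}{\partial T}<0\qquad\text{if}\quad T\geq T_+\quad\text{or}\quad l\Lambda_c\leq\tfrac38 .
\end{align}
This includes the AdS$_5$ black hole at every temperature.

\subsubsection{Low energy below the transition}
Let $0<T\leq T_c$. Near the wall $\sqrt{w^2-p_m^2}=O(z_c-z)$, while $f^{-3/2}$ grows at most as $(z_c-z)^{-3/2}$. The integral \eqref{sigma} therefore increases to a finite limit $\sigma_\infty$ as $l\to\infty$, and
\begin{align}\label{ITlow}
\lim_{l\to\infty}\partial_\tau J=\sigma_\infty-\sigma(l')>0 .
\end{align}
\textit{At every $0<T\leq T_c$, any connected configuration has $\partial I/\partial T>0$ once the strips are made wide enough.} By continuity, such configurations also exist slightly above $T_c$. The reason for the reversal is that the linear term in eq.\eqref{IR} does not respond to heating, while the constant term grows.

The limit $J_\infty=W(p_m)-p_ml'-S(l')$ is strictly increasing in $T$ on $[0,T_c]$, and so is its zero in $l'$. Hence there are separations at which the HMI vanishes for all $l$ at $T=0$, but is positive for wide strips at $T=T_c$. Heating can connect the entanglement wedge.

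\section{Entanglement of purification}\label{sec5}
We identify the EoP with the entanglement wedge cross-section \cite{TU,Nguyen}. Since $d\log w/dy=-3/Y$ is increasing, the metric \eqref{2d} has negative curvature for $z<z_m$. The shortest path between the two geodesics that bound a connected wedge is then their common perpendicular, which joins the turning points. This gives
\begin{align}\label{E}
E_p=\frac12\int_{Z_1}^{Z_2}\frac{e^{3\lambda Z/2}\,dZ}{Z^2\sqrt{1-\tau Z^2}}=\int_{u_1}^{u_2}\frac{H\,du}{u^3}
=h_1\log\frac{u_2}{u_1}+\sum_{j\neq1}h_j\frac{u_2^{2j-2}-u_1^{2j-2}}{2j-2}.
\end{align}

\subsection{Depth of a connected wedge}
We first show that the two turning points of a connected wedge cannot be close to each other. Since $p(\ell)\geq p_2$ in eq.\eqref{J},
\begin{align}
J\leq\int_{l'}^{2l+l'}(p-p_2)\,d\ell-2l'p_2=\int_{p_2}^{p_1}\ell(p)\,dp-(p_1+p_2)\,l' .
\end{align}
By (P1), $\ell/Y=\int H(uv)H(u)^{-1}d\mu$ is non-increasing in $u$. Thus $\ell\leq l'Y/Y_1$ in the last integral. Moreover $\int_{p_2}^{p_1}Ydp=3E_p$. A connected wedge therefore satisfies
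\begin{align}\label{conn}
0<I\leq\frac{l'}{Y_1}\big[3E_p-(p_1+p_2)Y_1\big].
\end{align}
In appendix \ref{appC} we deduce from this that
\begin{align}\label{rho}
\rho\equiv\frac{Z_1}{Z_2}<\frac12\quad\text{always},\qquad\qquad\rho<\frac13\quad\text{if }s_2\leq\frac49 .
\end{align}

\subsection{Non-conformal effect on the EoP}
We need the displacement of a turning point at fixed width. Let $Z,q,s,c$ refer to the turning point, and put $V=z^2/z_*^2$. Then
\begin{align}\label{nu}
l=z_*\int_0^1dV\sqrt{\frac{\varphi}{V(1-\varphi)(1-sV^2)}},\qquad\varphi=V^3e^{3q(1-V)} .
\end{align}
Let $\langle\cdot\rangle$ denote the normalized average with this integrand as weight. Differentiation gives
\begin{align}\label{dl}
\frac{\partial\log l}{\partial\log Z}=q\langle k\rangle+\frac{\langle\tilde k\rangle}{2},\qquad
\frac{\partial\log l}{\partial\lambda}=Z\langle k\rangle,\qquad
\frac{\partial\log l}{\partial\log\sqrt\tau}=\frac{\langle\tilde k\rangle-1}{2},
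\end{align}
where
\begin{align}
k=\frac{3(1-V)}{2(1-\varphi)},\qquad\tilde k=\frac{1+sV^2}{1-sV^2}.
\end{align}
We can now differentiate eq.\eqref{E} at fixed $l$, $l'$ and $T$, with the exact result
\begin{align}\label{El}
\partial_\lambda E_p=\frac34\int_{Z_1}^{Z_2}\frac{e^{3\lambda Z/2}\,dZ}{Z\sqrt{1-\tau Z^2}}+\frac{e^{3q_1/2}}{\Delta_1}-\frac{e^{3q_2/2}}{\Delta_2},\qquad
\Delta=c\left(2q+\frac{\langle\tilde k\rangle}{\langle k\rangle}\right).
\end{align}
The integral is the growth of the area element. The other two terms arise because both turning points move toward the boundary. Only the motion of the outer one reduces the cross-section.

\subsubsection{Away from the transition}
In appendix \ref{appC} we bound $\Delta_1$ from above and $\Delta_2$ from below. Together with eq.\eqref{rho}, these bounds show that eq.\eqref{El} is positive whenever
\begin{align}\label{cond}
s_2\leq\tfrac49\qquad\text{or}\qquad q_2\leq\tfrac23 .
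\end{align}
A negative response therefore requires the outer surface to be close to both the wall and the horizon.

By eq.\eqref{vars}, the first condition always holds for $T\leq T_-$ and the second for $T\geq T_+$. The second also holds if $(2l+l')\Lambda_c\leq1$, because at $q=\frac23$ the first three terms of eq.\eqref{lseries} already exceed $1.16/\Lambda_c$. \textit{For every connected configuration at $\Lambda_c>0$,}
\begin{align}\label{EL}
\frac{\partial E_p}{\partial\Lambda_c}>0\qquad\text{if}\quad T\leq T_-,\quad\text{or}\quad T\geq T_+,\quad\text{or}\quad(2l+l')\Lambda_c\leq1 .
\end{align}
This covers five of the six regimes of \cite{AAA}. The remaining one is that of wide strips at $T_c$.

\subsubsection{The transition limit}
At $T=T_c$ we have $s=q^2$. From
\begin{align}
1-\varphi\leq3\big(1-Ve^{q(1-V)}\big)\leq3(1-V)(1-qV)
\end{align}
we get $\tilde k\leq(1-qV)^{-1}\leq2k$, and so $\Delta\leq4c$. Now send $l\to\infty$ at fixed $l'$. The first two terms of eq.\eqref{El} stay bounded, while $c_2\to0$. Therefore
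\begin{align}
\lim_{l\to\infty}\frac{\partial E_p}{\partial\Lambda_c}\bigg|_{T=T_c}=-\infty .
\end{align}
At finite $l$, eq.\eqref{El} is continuous in $T$. \textit{On an open interval of temperatures around $T_c$ there are connected configurations whose EoP decreases with $\Lambda_c$.}

\subsection{Thermal effect on the EoP}
We consider two half-spaces, $l\to\infty$, with $J_\infty>0$. Their EoP $E_\infty$ is eq.\eqref{E} with $Z_2=z_m^2$.
\begin{itemize}
\item $T<T_c$: The upper limit $1/\lambda$ is fixed. The integrand grows with $T$, and $Z_1$ decreases by eq.\eqref{dl}. Hence $E_\infty$ is strictly increasing.
\item $T>T_c$: Put $\omega=\sqrt\tau$ and $q_H=\lambda/\omega=T_c^2/T^2$, so that $\rho=\omega Z_1$ and $s_1=\rho^2$. Then
\begin{align}\label{Einf}
E_\infty=\frac\omega2\int_\rho^1\frac{e^{3q_HV/2}\,dV}{V^2\sqrt{1-V^2}} .
\end{align}
Eq.\eqref{dl} gives $\partial\log\rho/\partial\log\omega\geq1/\langle\tilde k\rangle\geq(1-\rho^2)/(1+\rho^2)$. Also $\partial_\omega(\omega e^{3q_HV/2})=(1-\frac32q_HV)e^{3q_HV/2}<1$. It follows that
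\begin{align}
2\,\partial_\omega E_\infty<\frac{\sqrt{1-\rho^2}}{\rho}\left(1-\frac{e^{3q_H\rho/2}}{1+\rho^2}\right)\leq\frac{\sqrt{1-\rho^2}}{1+\rho^2}\left(\rho-\frac32q_H\right).
\end{align}
Since $\rho\leq\frac12$ by eq.\eqref{rho}, $E_\infty$ is strictly decreasing for $T\leq\sqrt3\,T_c$. Since $z_1\leq l'/\beta_0$ by eq.\eqref{nu}, it is also decreasing at any $T>T_c$ with $l'T^2\leq0.07\Lambda_c$.
\item $T\to T_c$: The right side of eq.\eqref{Einf} is smooth across $T_c$. For $T<T_c$ the true $E_\infty$ lacks the part $V>T^2/T_c^2$ of this integral. To leading order that part equals $\frac\lambda2e^{3/2}\arccos(T^2/T_c^2)$.
\end{itemize}
\textit{As long as the wedge is connected, $E_\infty$ rises on $0<T<T_c$ and falls on $T_c<T\leq\sqrt3\,T_c$. It approaches the peak as}
\begin{align}\label{cusp}
E_\infty(T)=E_\infty(T_c)-\frac{e^{3/2}}{2}\Lambda_c^2\sqrt{1-\frac T{T_c}}+O(T_c-T),\qquad T\to T_c^- .
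\end{align}
The amplitude of the singularity does not depend on $l'$.

\section{Conclusion}\label{sec6}
We have obtained the three entanglement measures of the MAdS and MBH backgrounds at all widths and studied their exact responses to $\Lambda_c$ and $T$.
\begin{itemize}
\item Entanglement entropy: Heating always raises the HEE. \textit{The non-conformal effect on its finite part changes sign exactly once as the strip is widened.}
\item Mutual information: \textit{Heating lowers the HMI of every connected configuration for $T\geq T_+$, but raises it for wide strips when $T\leq T_c$.} For $T\leq T_c$, non-conformality strengthens the HMI at short separation and reduces its range. In \cite{AAA} the state with the smaller HEE or the larger HMI is called favorable. By the first criterion $T=0$ is favored over $T=T_c$ at all scales. By the second it is favored for $l\Lambda_c\leq\frac38$ and disfavored for wide strips.
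\item Entanglement of purification: \textit{Non-conformality raises the EoP of every connected configuration outside the window $T_-<T<T_+$.} Some window around $T_c$ must be excluded. The EoP of half-spaces marks the transition by the cusp \eqref{cusp}.
\end{itemize}
Tables \ref{t1} and \ref{t2} summarize the signs. The temperatures $T_\pm$ are sufficient bounds, and we do not claim that they are optimal. We have not located the exact edges of the exceptional ranges, nor classified the thermal response of the EoP at finite $l$.

\begin{table}[ht]
\centering\small
\caption{Non-conformal effect. The arrows give the sign of $\partial/\partial\Lambda_c$.}\label{t1}
\begin{tabular}{|c|c|c|c|c|}
\hline
&$T\leq T_-$&$T_-<T\leq T_c$&$T_c<T<T_+$&$T\geq T_+$\\\hline
$S_{finite}$&\multicolumn{4}{c|}{$\downarrow$ below a unique width, $\uparrow$ above it}\\\hline
HMI&\multicolumn{2}{c|}{$\uparrow$ for $l'<x_\Lambda$, $\downarrow$ for $x_\Lambda<l'<x_d$}&\multicolumn{2}{c|}{$\uparrow$ at small $l'$, at most one sign change}\\\hline
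EoP&$\uparrow$&\multicolumn{2}{c|}{$\uparrow$ if $(2l+l')\Lambda_c\leq1$; $\downarrow$ occurs near $T_c$}&$\uparrow$\\\hline
\end{tabular}
\end{table}
\begin{table}[ht]
\centering\small
\caption{Thermal effect. The arrows give the sign of $\partial/\partial T$.}\label{t2}
\begin{tabular}{|c|c|c|c|}
\hline
&$0<T<T_c$&$T_c<T<T_+$&$T\geq T_+$\\\hline
HEE&$\uparrow$&$\uparrow$&$\uparrow$\\\hline
HMI, $l\Lambda_c\leq\frac38$&$\downarrow$&$\downarrow$&$\downarrow$\\\hline
HMI, $l\Lambda_c>\frac38$&$\uparrow$ at large $l$&$\uparrow$ occurs near $T_c$&$\downarrow$\\\hline
EoP, $l=\infty$&$\uparrow$&$\downarrow$&$\downarrow$ at least up to $\sqrt3\,T_c$\\\hline
\end{tabular}
\end{table}

\appendix
\section{Entanglement entropy}\label{appA}
\begin{itemize}
\item The series for $H$: The relation $qe^{-q}=\lambda u^2$ defines the tree function. For $\gamma>0$ and $\lambda u^2<1/e$, its powers have the expansion \cite{Corless}
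\begin{align}
Z^\gamma=u^{2\gamma}\sum_{n=0}^\infty\frac{\gamma(\gamma+n)^{n-1}}{n!}(\lambda u^2)^n .
\end{align}
We insert this, with $\gamma=2m+\frac12$, into
\begin{align}
y=\sum_{m=0}^\infty\frac{\Gamma(m+\frac12)}{\sqrt\pi\,m!}\,\frac{\tau^mZ^{2m+1/2}}{4m+1}.
\end{align}
All terms are non-negative, so the double series can be rearranged and converges for $u<u_m$. Its derivative is eq.\eqref{Hseries}.

\item Width and area: Eq.\eqref{lseries} follows from $\beta_j=\int v^{2j}d\mu$, and it shows that $dl/du>0$. Near $u_m$, either $1-q$ or $\sqrt{1-s}$ is $O(\sqrt{u_m-u})$. Thus $H\geq\text{const}\,(u_m-u)^{-1/2}$, and $l\to\infty$ as $u\to u_m$. The area is
\begin{align}
S=2\sum_jh_ju^{2j-2}\int_{u(\epsilon)/u}^1\frac{v^{2j-3}\,dv}{\sqrt{1-v^6}} .
\end{align}
Since $u(\epsilon)^{-2}=\epsilon^{-2}+\lambda+O(\epsilon^2)$, the $j=0$ term is $\epsilon^{-2}+\lambda-\beta_0/2u^2$. The $j=1$ term is $\lambda\log2+3\lambda\log(u/\epsilon)$. The others are beta functions, and their sum gives eq.\eqref{Sseries}.

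\item Minimality: Take any profile joining the edges of the strip, and let $p\geq p_m$ be the least value of $w$ on it. By the Cauchy--Schwarz inequality,
\begin{align}
w\sqrt{dx^2+dy^2}\geq p\,|dx|+\sqrt{w^2-p^2}\,|dy| .
\end{align}
The length is therefore at least $pl+W(p)$. The derivative of this bound is $l-\ell(p)$, which increases with $p$. The bound is thus smallest at $\ell(p)=l$, where it equals eq.\eqref{lW}. The same bound applies slice by slice to surfaces without translation symmetry.

\item Wide strips: Since $\ell(p)$ is decreasing, $0\leq(p-p_m)\ell(p)\leq W(p_m)-W(p)$. The right side vanishes as $p\to p_m$, which proves eq.\eqref{IR}.
\end{itemize}

\section{Mutual information}\label{appB}
We show that $G/Y$ is strictly increasing where $q\leq\frac13$ or $q\leq\frac23\sqrt s$. Put $\delta=\frac32q$. From eq.\eqref{G},
\begin{align}
G=\frac{Ze^\delta}{4c}A,\qquad A=\int_0^1e^{-\delta(1-V)}\frac{c\,dV}{(1-sV^2)^{3/2}} .
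\end{align}
The measure in $A$ has total mass one and mean $1/(1+c)$. Convexity gives $e^{-\delta(1-V)}\leq V+(1-V)e^{-\delta}$, so that
\begin{align}\label{Abound}
A\leq\frac{1+ce^{-\delta}}{1+c}.
\end{align}
Since $d\log G/d\log Z=1/(Ac^2)$, eq.\eqref{D} gives
\begin{align}\label{GY}
c^2\,\frac{d\log(G/Y)}{d\log Z}=\frac1A-(1+c^2\hat a),\qquad\hat a=a-\frac12=\frac{3(2\delta-1)}{2(3-2\delta)} .
\end{align}
\begin{itemize}
\item $q\leq\frac13$: Here $\hat a\leq0$ and $A\leq1$, and the two equalities cannot hold together. Hence eq.\eqref{GY} is positive.
\item $\frac13<q\leq\frac23\sqrt s$: Here $\frac12<\delta<1$ and $\hat a>0$. By eq.\eqref{Abound} it suffices to show that $c\hat a(1+ce^{-\delta})<1-e^{-\delta}$. We may replace $e^{-\delta}$ by the larger number $1/Q$, where $Q=1+\delta+\delta^2/2$. The condition becomes
\begin{align}
Q-1-\hat a(cQ+c^2)>0 .
\end{align}
Now $c^2\leq1-\delta^2$ and $c\leq\sqrt{1-\delta^2}\leq(5-4\delta)/3$. After multiplication by $2(3-2\delta)$, the left side is therefore at least
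\begin{align}
4\delta^4+5\delta^3-\frac{15}2\delta^2-9\delta+8=\left(2\delta^2+\frac54\delta-\frac{21}8\right)^2+\frac{92\delta^2-156\delta+71}{64}.
\end{align}
This is positive, because $156^2<4\cdot92\cdot71$.
\end{itemize}

\section{Entanglement of purification}\label{appC}
\subsection{Depth of a connected wedge}
Here $q,s,c$ refer to the outer turning point, $c_1=\sqrt{1-s\rho^2}$ and $\delta=\frac32q(1-\rho)$. Dividing $3E_p>(p_1+p_2)Y_1$ by $p_1Y_1$ gives
\begin{align}\label{C1}
\frac32(1-q\rho)\,NM>1+\rho^{3/2}e^\delta,\qquad N=\rho c_1\int_\rho^1\frac{dV}{V^2\sqrt{1-sV^2}}=c_1(c_1-\rho c).
\end{align}
In this inequality $M$ is the average of $e^{3q(V-\rho)/2}$ over $[\rho,1]$, with the integrand of $N$ as weight. The integral form shows that $N$ increases with $s$, so $N\leq1-\rho^2$. We prove eq.\eqref{rho} by contradiction.
\begin{itemize}
\item Suppose $\rho\geq\frac12$. Then $N\leq\frac34$, $M\leq e^\delta$ and $1-q\rho\leq e^{-2\delta/3}$. The left side of eq.\eqref{C1} is at most $\frac98e^{\delta/3}\leq\frac34+\frac38e^\delta$. The right side exceeds $1+\frac13e^\delta$, which is larger because $e^\delta<6$.
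\item Suppose $\rho\geq\frac13$ and $s\leq\frac49$. Then $N\leq1-\rho c\leq1-\sqrt5/9$ and $\delta\leq q$. The weight is decreasing in $V$, so Chebyshev's inequality gives $M\leq(e^\delta-1)/\delta\leq(e^q-1)/q$. Comparing Taylor coefficients shows that $(1-q/3)(e^q-1)/q\leq1+q/6$. The left side is thus below $1.13+0.19q$. The right side increases with $\rho$, so it is at least $1+3^{-3/2}e^q>1.19+0.19q$.
\end{itemize}

\subsection{Motion of the turning points}
For any turning point we claim that
\begin{align}
\Delta&\leq2(1+s)/c&&\text{if }q\leq\tfrac13,\label{U}\\
\Delta&\geq\Delta_0\equiv2qc+\tfrac19(2-c)(10-6q)&&\text{if }q\leq\tfrac23,\label{L1}\\
\Delta&\geq2c&&\text{if }q\geq\tfrac23.\label{L2}
\end{align}
For $q\leq\frac13$ we have $\varphi''=3\varphi V^{-2}[3(1-qV)^2-1]>0$. The tangent at $V=1$ then gives $1-\varphi\leq3(1-q)(1-V)$, that is, $k\geq1/[2(1-q)]$. Together with $\tilde k\leq(1+s)/c^2$ this proves eq.\eqref{U}.

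For the lower bounds put $n=3(1-q)$. From $1-V\leq-\log V$ we get $\varphi\leq V^n$, and hence
\begin{align}\label{kn}
k\leq\frac32\,\frac{1-V}{1-V^n}.
\end{align}
If $q\geq\frac23$, then $n\leq1$ and $1-V^n\geq n(1-V)$. Thus $k\leq1/[2(1-q)]$, and $\tilde k\geq1$ gives eq.\eqref{L2}.

Now let $q\leq\frac23$. As a function of $\xi=1/V\geq1$, the quantity $\chi=1/\varphi$ has derivative $3(\chi/\xi)(1-q/\xi)$. Both factors are positive and non-decreasing, since $d\log(\chi/\xi)/d\log\xi=2-3q/\xi\geq0$. So $\chi$ is convex with $\chi(1)=1$, and $(\xi-1)/(\chi-1)$ is non-decreasing in $V$. The weight in eq.\eqref{nu} equals
\begin{align}
\frac{1}{\sqrt{1-V}}\sqrt{\frac{\xi-1}{(\chi-1)(1-sV^2)}} .
\end{align}
It is therefore a non-decreasing multiple of $(1-V)^{-1/2}$, and also of $(1-V^2)^{-1/2}$. Chebyshev's inequality, applied with these two reference weights in turn, gives
\begin{align}\label{moments}
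\left\langle\frac{V+V^2}{2}\right\rangle\geq\frac12\left(\frac23+\frac8{15}\right)=\frac35,\qquad\left\langle\frac1{1-sV^2}\right\rangle\geq\frac1c .
\end{align}
The second bound says that $\langle\tilde k\rangle\geq(2-c)/c$.

Put $\zeta=(V+V^2)/2\in[0,1]$. Concavity in $n\in[1,3]$ gives $(1-V^n)/(1-V)\geq1+(n-1)\zeta$. Convexity in $\zeta$ gives $[1+(n-1)\zeta]^{-1}\leq1-(1-1/n)\zeta$. With eqs.\eqref{kn} and \eqref{moments} we obtain
\begin{align}
\frac1{\langle k\rangle}\geq\frac{10n}{6n+9}\geq\frac{2n+4}{9}=\frac{10-6q}{9},
\end{align}
where the second step is equivalent to $(n-1)(n-3)\leq0$. This proves eq.\eqref{L1}.

\subsection{Sign of the non-conformal effect}
Let $q,s,c$ again refer to the outer turning point, and assume eq.\eqref{cond}. By eq.\eqref{rho} we have $q_1=q\rho\leq\frac13$. Eq.\eqref{U} with $s_1=s\rho^2$ then gives $1/\Delta_1\geq b_0$, and $\rho<\rho_0$, where
\begin{align}
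(\rho_0,b_0)=\left(\tfrac13,\,0.46\right)\quad\text{if }s\leq\tfrac49,\qquad(\rho_0,b_0)=\left(\tfrac12,\,\tfrac13\right)\quad\text{otherwise}.
\end{align}
Eq.\eqref{El} implies $e^{-3q/2}\partial_\lambda E_p\geq R(\rho)-1/\Delta_2$, with
\begin{align}
R(\rho)=\frac34\int_\rho^1\frac{e^{-3q(1-V)/2}\,dV}{V\sqrt{1-sV^2}}+b_0\,e^{-3q(1-\rho)/2}.
\end{align}
Since $b_0<\frac12$, $R$ decreases with $\rho$. It remains to show that $R_0\Delta_2>1$, where $R_0=R(\rho_0)$. There are three cases.
\begin{itemize}
\item $s\leq\frac49$ and $q\leq\frac23$: We have $R_0\geq(\frac34\log3+0.46)e^{-q}>1.28e^{-q}$. At fixed $c$, the function $e^{-q}\Delta_0$ is log-concave in $q$, so only the endpoints need checking. At $q=0$, $\Delta_0\geq\frac{10}9$. At $q=\frac23$, $\Delta_0=(4+2c)/3>1.8$ because $c\geq\sqrt5/3$, while $1.28e^{-2/3}>0.65$. Both products exceed one.

\item $s\leq\frac49$ and $q\geq\frac23$: By eq.\eqref{L2} we need $2cR_0>1$. The product $cR_0$ decreases with both $q$ and $s$, so we may take $q=1$ and $s=\frac49$. We use $(1-sV^2)^{-1/2}\geq1+sV^2/2$, apply Jensen's inequality to the first term and integrate the second exactly. This gives
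\begin{align}
R_0&\geq\frac34(\log3)\,e^{1/\log3-3/2}+\frac{1+e^{-1}}{27}+\frac{0.46}{e}\nonumber\\
&>0.456+0.050+0.169=0.675>\frac{3}{2\sqrt5}=\frac1{2c}.
\end{align}

\item $s>\frac49$ and $q\leq\frac23$: Now $c<\frac34$. The weight in $R_0$ has total mass
\begin{align}
\frac34\log\frac{2+\sqrt{4-s}}{1+c}\geq\frac34\log\frac{2+\sqrt3}{1+c}\geq0.93-\frac c2>\frac13 ,
\end{align}
where the second step uses the tangent at $c=\frac12$. The mean of $V$ in this weight is at least $1/(2\log2)>0.7$. Two applications of Jensen's inequality give
\begin{align}
R_0\geq\left(0.93-\frac c2\right)e^{-0.45q}+\frac13e^{-0.75q}\geq\left(\frac54-\frac c2\right)e^{-0.6q}.
\end{align}
The product of the last expression with $\Delta_0$ is log-concave in $q$. At $q=0$ it is at least $\frac78\cdot\frac{25}{18}>1$. At $q=\frac23$ it equals $\frac13(5+\frac c2-c^2)e^{-0.4}>1.6\times0.67>1$.
\end{itemize}
Thus $\partial_\lambda E_p>0$ under condition \eqref{cond}, which completes the proof of eq.\eqref{EL}.

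\end{document}
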